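\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}

\title{Optimal Partial Solutions for Every CSP with Low Threshold Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every finite constraint language, how many variables of a low threshold rank instance can be assigned efficiently without violating a single constraint. The answer is a function $\Theta$ that depends only on the language. If an $\alpha$ fraction of the variables can be assigned, our algorithm assigns a $\Theta(\alpha-\eps)-\eps$ fraction, and beating $\Theta$ is UG-hard. Tight thresholds of this kind were previously known for graph coloring.

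The result gives a decidable dichotomy and several sharp constants. On almost $2$-colorable $k$-uniform hypergraphs with low threshold rank, the best fraction of vertices that can be properly colored is $2/k$. With three colors and $k\ge3$, it is $0$. The optimal approximation ratio for vertex cover is $k^2/(2k-1)$.

Both directions come from comparing two ways of coupling the marginals of the variables. Low threshold rank forces the independent coupling to satisfy \emph{most} constraints. For the remaining constraints, an efficient algorithm can only use the fact that \emph{some} coupling satisfies them.
\end{abstract}

\section{Introduction}

Independent set, partial coloring and odd cycle transversal all ask for a large set of variables on which \emph{every} constraint can be satisfied. In the worst case, these problems are very hard. Under the Unique Games Conjecture, one cannot find a linear-sized independent set even in an almost bipartite graph \cite{BK09}, and vertex cover in $k$-uniform hypergraphs cannot be approximated within $k-\eps$ \cite{KR08}. More generally, linear programming is optimal for all monotone problems of this kind \cite{KMTV11}.

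When the goal is instead to satisfy \emph{most} constraints, spectral assumptions remove the difficulty. Every Max-CSP has an additive approximation scheme on graphs with low threshold rank \cite{BRS11,GS11}, and this extends to higher arity \cite{AJT19}. These results do not yield large partial solutions, because a small fraction of violated constraints can touch every variable. Ghoshal and Louis \cite{GL22} studied CSPs with outlier variables under the assumption that the remaining variables induce a graph with low threshold rank.

For graph coloring, the effect of expansion is now well understood. Bafna, Hsieh and Kothari \cite{BHK25} found linear-sized independent sets in almost $3$-colorable $1$-sided expanders, and proved that the same task is UG-hard with four colors. Hsieh \cite{Hsi25} gave an algorithm that properly colors nearly half of an almost $3$-colorable graph with low threshold rank. Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV25} proved that one half is the limit, and gave a dichotomy for coloring expanders in terms of the edge densities between color classes.

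These works leave open what happens for other constraints. Which CSPs admit large partial solutions on instances with low threshold rank, and how large can those solutions be? To our knowledge, the answer was not known even for $2$-coloring hypergraphs.

\subsection{Our results}

We answer both questions for every finite constraint language, including promise versions in which the algorithm may use extra colors.

\paragraph{The setting.}
A \emph{template} consists of finite sets $A,B$, an arity $k\ge2$, and finitely many pairs of relations $R_j\subseteq A^k$ and $R'_j\subseteq B^k$. An \emph{instance} on a set $V$ of $n$ variables is a distribution $\cD$ over constraints $(j,v_1,\dots,v_k)$. It is \emph{regular} if a random position of a random constraint holds a uniformly random variable.

An \emph{$A$-solution} is a map $x:V\to A\cup\{\bot\}$ such that every constraint in the support of $\cD$ either contains a variable mapped to $\bot$ or has $(x(v_1),\dots,x(v_k))\in R_j$. Its \emph{size} is the fraction of variables not mapped to $\bot$. We define $B$-solutions in the same way, using $R'_j$.

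For $2\le i\le k$, draw a constraint, and then draw an independent copy $v_i'$ of $v_i$ conditioned on $v_{<i}=(v_1,\dots,v_{i-1})$. Let $K_i(u,v)=n\Pr[v_i=u,\ v_i'=v]$. The \emph{threshold rank} $\rank_\lambda(\cD)$ is the largest number of eigenvalues above $\lambda^2$ of any one $K_i$. This is a form of the splittability condition of \cite{AJT19}.

Graphs and hypergraphs may have edge weights, and each edge is listed in all orders. For a regular graph with random walk matrix $P$, we have $K_2=P^2$.

\paragraph{The threshold.}
A \emph{type} is a vector $m\in[0,1]^A$ with $|m|:=\sum_a m(a)\le1$. We view it as a distribution on $A\cup\{\bot\}$ that gives $\bot$ the leftover mass, and we write $\supp(m)=\{a\in A:m(a)>0\}$. A tuple $(j,m_1,\dots,m_k)$ is
\begin{itemize}
\item \emph{feasible} if $m_1,\dots,m_k$ have a coupling in which every outcome contains $\bot$ or lies in $R_j$;
\item a \emph{box} if the independent coupling has this property, that is, if $\supp(m_1)\times\dots\times\supp(m_k)\subseteq R_j$.
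\end{itemize}
Both properties are preserved when entries of the $m_i$ are decreased, since we can turn symbols into $\bot$.

A \emph{model} $\nu$ is a finitely supported distribution over boxes. Let $\pi_\nu$ be the law of the type in a random position, and call $|\nu|:=\E_{m\sim\pi_\nu}|m|$ the \emph{mass} of $\nu$. A \emph{rounding} is a map $\rho:\supp(\pi_\nu)\to B\cup\{\bot\}$ such that, for every \emph{feasible} tuple $(j,m_1,\dots,m_k)$ of types in $\supp(\pi_\nu)$, the image $(\rho(m_1),\dots,\rho(m_k))$ contains $\bot$ or lies in $R_j'$. Define
\[
\val(\nu)=\max_\rho\ \Pr_{m\sim\pi_\nu}[\rho(m)\ne\bot],
\qquad
\Theta(\alpha)=\inf\{\val(\nu):|\nu|\ge\alpha\},
\]
with $\inf\emptyset=1$.

\begin{mtheorem}\label{thm:alg}
For every template and $\eps\in(0,1)$, there are $\lambda>0$ and an algorithm with the following guarantee. Given a regular instance with $\rank_\lambda\le r$ that has an $A$-solution of size at least $\alpha$, it outputs a $B$-solution of size at least $\Theta(\alpha-\eps)-\eps$ in time $n^{O(r)}$. The implied constant depends on the template and $\eps$. For graphs, it suffices that $P$ has at most $r$ eigenvalues larger than $\lambda$.
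\end{mtheorem}

\begin{mtheorem}\label{thm:hard}
Fix a template, $\eps\in(0,1)$, and an $\alpha$ for which some model has mass at least $\alpha$. There is an $r$ such that, for every $\lambda>0$, it is UG-hard to distinguish the following cases for regular instances with $\rank_\lambda\le r$:
\begin{enumerate}
\item some $A$-solution has size at least $\alpha-\eps$;
\item every $B$-solution has size at most $\Theta(\alpha)+\eps$.
\end{enumerate}
\end{mtheorem}

Since $\Theta$ is nondecreasing, the two theorems match wherever it is continuous. For almost satisfiable instances, the optimal fraction is therefore
\[
\theta^*:=\lim_{\delta\downarrow0}\Theta(1-\delta).
\]
The recent preprint \cite{OAI26} gives a proof of the Unique Games Conjecture, which would make all our hardness statements NP-hardness statements.

\paragraph{A dichotomy.}
Call a type $m$ \emph{roundable} if there is a $b\in B$ such that $(b,\dots,b)\in R_j'$ whenever $(j,m,\dots,m)$ is feasible. An \emph{obstruction} is a box $(j,m_1,\dots,m_k)$ in which every $|m_i|=1$ and no $m_i$ is roundable. Finitely many linear programs decide whether an obstruction exists.

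\begin{mtheorem}\label{thm:dich}
If the template has no obstruction, then $\theta^*>0$. If it has one, then $\theta^*=0$, and Theorem~\ref{thm:hard} holds for $\alpha=1$ with $r=k$.
\end{mtheorem}

For $4$-coloring graphs, the uniform distributions on $\{1,2\}$ and $\{3,4\}$ form an obstruction. This is the example underlying the hardness result of \cite{BHK25}. Theorem~\ref{thm:dich} says that examples of this form are the only reason linear-sized solutions can be hard to find.

\paragraph{Sharp constants.}
The threshold is often easy to compute.

\begin{mtheorem}\label{thm:ex}
The following hold.
\begin{enumerate}
\item[(a)] \emph{Hypergraph coloring.} Let $k\ge3$. For coloring almost $c$-colorable $k$-uniform hypergraphs with any fixed number $C\ge c$ of colors, $\theta^*=2/k$ if $c=2$, and $\theta^*=0$ if $c\ge3$.
\item[(b)] \emph{Vertex cover.} For independent sets in $k$-uniform hypergraphs and $\alpha\le1-1/k$,
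\[
\Theta(\alpha)=\max\{0,\ k\alpha-(k-1)^2/k\}.
\]
Hence the optimal approximation ratio for vertex cover on regular hypergraphs with low threshold rank is $k^2/(2k-1)$.
\item[(c)] \emph{Homomorphisms.} Let $H$ be a loopless graph with clique number $\omega\ge2$. For coloring almost $H$-colorable graphs with any fixed number $C\ge2^{|V(H)|}$ of colors, $\theta^*$ equals $1$, $1/2$ or $0$ according as $\omega=2$, $\omega=3$ or $\omega\ge4$.
\item[(d)] \emph{Satisfiability.} For $k$-SAT, $\theta^*=1/k$.
\end{enumerate}
\end{mtheorem}

The algorithmic half of (b) for $k=2$ is due to Hsieh \cite{Hsi25}. Our lower bound shows that his guarantee is tight and that the right ratio for graphs is $4/3$. The cases $H=K_3$ and $H=K_4$ of (c) are the results of \cite{Hsi25,BHSV25,BHK25} described above. For other $H$, part (c) shows that the chromatic number of $H$ plays no role in the threshold. For $2$-coloring $3$-uniform hypergraphs, we also show that expansion of the graph of co-occurring pairs is enough (Proposition~\ref{prop:shadow}).

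\paragraph{Scope.}
The characterization concerns small $\lambda$ and instances with outliers. It does not give the trade-off for a fixed $\lambda$, and the hardness does not cover exactly satisfiable instances. The tools we use are known and are credited where they appear. The new contribution is the quantity $\Theta$ and the proof that it is the exact answer for every template.

\subsection{Brief overview}

Suppose we have a distribution over large $A$-solutions, and let the type of a variable be its marginal. The types in each constraint form a feasible tuple, because the distribution itself couples them. So any rounding of the types gives a valid $B$-solution, and the only issue is its size.

This is where threshold rank enters. After conditioning on a few variables, the variables of a typical constraint are nearly independent. Once we discard small probabilities, their types form a box. Thus the instance gives rise to a model, and the best rounding of that model keeps nearly a $\Theta(\alpha)$ fraction. The argument works for pseudo-distributions. It extends the rounding by marginals that \cite{Hsi25} uses for $3$-coloring.

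For hardness, we turn a model into an instance with one class of variables per type. Boxes become complete $k$-partite families of constraints, as in \cite{BHK25}. These carry almost all of the weight and make the threshold rank small. Every feasible tuple contributes a dictatorship test of tiny weight, built from its coupling as in \cite{KMTV11}. The tests barely affect the spectrum, but a solution must respect them all. This forces it to behave like a rounding.

\section{Preliminaries}

Throughout, $\Sigma=A\cup\{\bot\}$ and logarithms are natural.

\subsection{Background on Sum-of-Squares}

A degree-$d$ \emph{pseudo-distribution} is given by a linear functional $\pE$ on polynomials of degree at most $d$ in the indicators $\one(X_v=a)$, for $v\in V$ and $a\in\Sigma$. It satisfies $\pE[1]=1$, is nonnegative on squares, and respects the identities saying that each $X_v$ takes exactly one value.

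We use the following standard properties. Any $d/2$ variables have a true joint distribution, and these distributions are consistent. The form $(f,g)\mapsto\pE[fg]$ is positive semidefinite on polynomials of degree at most $d/2$. Conditioning on the values of $t$ variables gives a pseudo-distribution of degree $d-2t$ satisfying the same polynomial constraints.

A pseudo-distribution satisfying a feasible system of constraints can be computed in time $n^{O(d)}$ \cite{Par00,Las01}. The numerical error can be made exponentially small, and we suppress it.

\subsection{Global correlation rounding}

\begin{lemma}[\cite{BRS11,RT12}]\label{lem:pin}
Let $\ell\ge2$. Given a pseudo-distribution of degree at least $2\ell+4$, one can condition on the values of at most $\ell$ variables so that
\[
\E_{u,v\sim V}\,I(X_u;X_v)\le\frac{\log|\Sigma|}{\ell-1}.
\]
\end{lemma}

Such a conditioning can be found by exhaustive search in time $(n|\Sigma|)^{O(\ell)}$.

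\subsection{Local to global}

The next two lemmas adapt the argument of \cite{BRS11}, in the form given in \cite{Hsi25}, to constraints of any arity.

\begin{lemma}\label{lem:ltg}
Let $K$ be a symmetric $n\times n$ matrix with all eigenvalues at most $c$ and at most $r$ eigenvalues above $\mu$, where $c,\mu\ge0$. Let $M\succeq0$ have diagonal entries at most $1$. Then
\[
\tfrac1n\langle K,M\rangle\le\mu+c\sqrt{r\,\E_{u,v}M_{uv}^2}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the eigenvectors with eigenvalue above $\mu$. Then $K\preceq\mu I+c\Pi$, so $\langle K,M\rangle\le\mu\operatorname{tr}M+c\|\Pi\|_F\|M\|_F$. Now use $\operatorname{tr}M\le n$ and $\|\Pi\|_F\le\sqrt r$.
\end{proof}

For a tuple $p$ of variables and a variable $v$, put
\[
C(p;v)=\sum_{b\in\Sigma^{|p|}}\sum_{a\in\Sigma}\Cov\bigl(\one(X_p=b),\one(X_v=a)\bigr)^2 .
\]

\begin{lemma}\label{lem:local}
Let $\lambda\in(0,1)$, and let $\cD$ be regular with $\rank_\lambda(\cD)\le r$. Suppose a pseudo-distribution of degree at least $2k$ has $\E_{u,v}I(X_u;X_v)\le\gamma:=\lambda^4/(2k^2r)$. Then
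\[
\E_{\cD}\,C(v_{<i};v_i)\le2\lambda\qquad\text{for all }2\le i\le k.
\]
For a graph, the conclusion also holds if $P$ has at most $r$ eigenvalues larger than $\lambda$.
\end{lemma}

\begin{proof}
For tuples $p$ of length less than $k$, choose Gram vectors $x_{p,b}$ for the centered indicators of the events $X_p=b$. Let $z_p=\sum_b x_{p,b}\otimes x_{p,b}$. Then
\[
\langle z_p,z_v\rangle=C(p;v),\qquad
\|z_p\|\le\sum_b\|x_{p,b}\|^2\le\sum_b\Pr[X_p=b]=1 .
\]
So $M_{uv}:=C(u;v)$ is positive semidefinite with entries in $[0,1]$. Also, $M_{uv}$ is at most the squared $\ell_1$ distance between the law of $(X_u,X_v)$ and the product of its marginals. Pinsker's inequality gives $M_{uv}\le2I(X_u;X_v)$, and hence $\E_{u,v}M_{uv}^2\le2\gamma$.

By regularity, the nonnegative matrix $K_i$ has row sums at most $k$, so its eigenvalues are at most $k$. By Cauchy--Schwarz and Lemma~\ref{lem:ltg},
\[
\bigl(\E_\cD\langle z_{v_{<i}},z_{v_i}\rangle\bigr)^2
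\le\E_\cD\bigl\|\E[z_{v_i}\mid v_{<i}]\bigr\|^2
=\tfrac1n\langle K_i,M\rangle
\le\lambda^2+k\sqrt{2r\gamma}=2\lambda^2 .
\]
For a graph, apply Lemma~\ref{lem:ltg} directly to $P$. This gives $\E_\cD\, C(v_1;v_2)=\frac1n\langle P,M\rangle\le\lambda+\sqrt{2r\gamma}\le2\lambda$.
\end{proof}

\subsection{Unique Games and influences}

We use the following form of Unique Games. An instance is a bipartite graph on $U\cup W$, in which all vertices of $W$ have the same degree, with a permutation $\sigma_{uw}$ of $[L]$ on each edge. A labeling $\ell$ satisfies the edge $uw$ if $\ell(w)=\sigma_{uw}(\ell(u))$.

\begin{fact}[{\cite{KR08}; see also \cite{BK10}}]\label{fact:ug}
For every $\zeta>0$ there is an $L$ for which it is UG-hard to distinguish the following cases.
\begin{enumerate}
\item There are a labeling and a set $W'\subseteq W$ with $|W'|\ge(1-\zeta)|W|$ such that every edge touching $W'$ is satisfied.
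\item No labeling satisfies more than a $\zeta$ fraction of the edges.
\end{enumerate}
\end{fact}

For a $[0,1]$-valued function $f$ on a product probability space, $\Inf_\ell^{\le D}(f)$ denotes the degree-$D$ influence of coordinate $\ell$. It is convex in $f$, and $\sum_\ell\Inf_\ell^{\le D}(f)\le D$.

\begin{fact}[{\cite[Theorem 1.14 and Lemma 2.9]{Mos10}}]\label{fact:mossel}
Let $Q$ be a distribution on a finite product $\Omega_1\times\dots\times\Omega_k$ whose marginals have full support. Suppose any two points of $\supp(Q)$ are joined by a path in $\supp(Q)$ that changes one coordinate at a time. For every $\beta>0$ there are $\tau>0$ and $D$ such that the following holds for all $L$. If $f_i:\Omega_i^L\to[0,1]$ satisfy $\E f_i\ge\beta$ and $\Inf_\ell^{\le D}(f_i)\le\tau$ for all $i$ and $\ell$, then
\[
\E_{(y_1,\dots,y_k)\sim Q^{\otimes L}}\ \prod_{i=1}^k f_i(y_i)>0 .
\]
\end{fact}

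\section{Proof of Theorem~\ref{thm:alg}: the algorithm}

The following lemma turns small correlation into the exact statement that a tuple is a box.

\begin{lemma}\label{lem:box}
Let $\eta>0$, and suppose a pseudo-distribution satisfies the constraint $(j,v_1,\dots,v_k)$. Define types by
\[
m_v(a)=\eta\,\bigl\lfloor\Pr[X_v=a]/\eta\bigr\rfloor\qquad(a\in A).
\]
Then $(j,m_{v_1},\dots,m_{v_k})$ is feasible. If it is not a box, then $C(v_{<i};v_i)\ge\eta^{2k}/k^2$ for some $i$.
\end{lemma}

\begin{proof}
The joint law of $X_{v_1},\dots,X_{v_k}$ shows that the exact marginals form a feasible tuple. Rounding down preserves this.

Suppose the tuple is not a box. Then some $a\in A^k\setminus R_j$ has $\Pr[X_{v_i}=a_i]\ge\eta$ for all $i$, while the probability that $X_{v_i}=a_i$ for all $i$ is $0$. Splitting off one variable at a time,
\begin{align*}
\eta^k&\le\Bigl|\Pr[X_{v_i}=a_i\text{ for all }i]-\prod_i\Pr[X_{v_i}=a_i]\Bigr|\\
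&\le\sum_{i=2}^k\bigl|\Cov\bigl(\one(X_{v_{<i}}=a_{<i}),\one(X_{v_i}=a_i)\bigr)\bigr| .
\end{align*}
One of these terms is at least $\eta^k/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Set $\eta=\eps/(2|A|)$ and $\lambda=\eps\eta^{2k}/(8k^3)$. Let $\gamma$ be as in Lemma~\ref{lem:local}. We may assume that $\alpha$ is known, by trying all multiples of $1/n$.

Compute a pseudo-distribution of degree $O(k+\gamma^{-1}\log|\Sigma|)$ subject to
\begin{itemize}
\item $\prod_i\one(X_{v_i}=a_i)=0$ for every constraint $(j,v_1,\dots,v_k)$ and every $a\in A^k\setminus R_j$;
\item $\sum_v\one(X_v=\bot)\le(1-\alpha)n$.
\end{itemize}
Using Lemma~\ref{lem:pin}, condition it so that $\E_{u,v}I(X_u;X_v)\le\gamma$. Define the types $m_v$ as in Lemma~\ref{lem:box}. There are at most $(1+1/\eta)^{|A|}$ of them. Try every map $\rho$ from these types to $B\cup\{\bot\}$, and output the largest valid $B$-solution of the form $v\mapsto\rho(m_v)$. The total time is $n^{O(r)}$.

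\paragraph{Extracting a model.}
By Lemmas~\ref{lem:local} and~\ref{lem:box} and Markov's inequality, a random constraint fails to give a box with probability at most
\[
k\cdot\frac{2\lambda}{\eta^{2k}/k^2}=\frac\eps4 .
\]
Let $\nu$ be the law of $(j,m_{v_1},\dots,m_{v_k})$ conditioned on being a box. By regularity, $\pi_\nu$ is within total variation distance $\eps/4$ of the law of $m_v$ for a uniform $v$. Since $\E_v|m_v|\ge\alpha-|A|\eta=\alpha-\eps/2$, we get $|\nu|\ge\alpha-\eps$.

\paragraph{Rounding the model.}
By the definition of $\Theta$, some rounding $\rho$ of $\nu$ labels a set of $\pi_\nu$-measure at least $\Theta(\alpha-\eps)$. Extend $\rho$ by sending all other types to $\bot$. Every constraint gives a feasible tuple, including the constraints that did not give boxes. Hence $v\mapsto\rho(m_v)$ is a $B$-solution. Its size is at least $\Theta(\alpha-\eps)-\eps/4$, and it is among the candidates that the algorithm tries.
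\end{proof}

\section{Proof of Theorem~\ref{thm:hard}: hardness}

Fix a positive rational $\xi\le\eps/10$. Take a model of mass at least $\alpha$ and value at most $\Theta(\alpha)+\xi$. Round its types down to nearby rational vectors. This cannot increase the value, because a rounding of the new model pulls back to one of the old. Then perturb the probabilities of the boxes to positive rationals. We obtain a rational model $\nu$ with
\[
|\nu|\ge\alpha-\xi,\qquad\val(\nu)\le\Theta(\alpha)+2\xi .
\]
Let $T=\supp(\pi_\nu)$ and $r=|T|$. Let $p$ be the smallest probability that $\pi_\nu$ gives to a type in $T$. Given $\lambda$, fix a positive rational $\kappa\le\min\{\xi,\lambda^2p/2\}$.

For $m\in T$, let $\mu_m$ be the distribution of the type $(1-\xi)m$, on its support $\Omega_m=\supp(m)\cup\{\bot\}$. For each feasible tuple $F=(j,m_1,\dots,m_k)$ over $T$, choose a rational coupling that witnesses feasibility. Replace each of its coordinates independently by $\bot$ with probability $\xi$, and call the result $Q_F$.

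The marginals of $Q_F$ are $\mu_{m_1},\dots,\mu_{m_k}$, and each outcome contains $\bot$ or lies in $R_j$. Every outcome can be changed to $(\bot,\dots,\bot)$ one coordinate at a time within the support. So Fact~\ref{fact:mossel} applies to $Q_F$. Let $\tau$ and $D$ work for all $F$ with $\beta=\xi/|B|$.

\paragraph{The reduction.}
Start from an instance of Fact~\ref{fact:ug}, where
\[
\zeta<\min\Bigl\{\xi,\ \frac{\xi\tau^2}{4r|B|D}\Bigr\}.
\]
A random $u\in U$ will always mean the endpoint of a uniformly random edge. A random neighbor of such a $u$ is uniform in $W$. For a string $y$ indexed by $[L]$, let $y^{uw}$ be the string with $y^{uw}_{\sigma_{uw}(\ell)}=y_\ell$.

The variables are the triples $(w,m,y)$ with $w\in W$, $m\in T$ and $y\in\Omega_m^L$. The \emph{class} of $m$ carries the measure in which $w$ is uniform and $y\sim\mu_m^{\otimes L}$. A random constraint is drawn as follows.
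\begin{itemize}
\item With probability $1-\kappa$, draw a \emph{box constraint}. Sample $(j,m_1,\dots,m_k)\sim\nu$, and sample $v_i$ independently from the class of $m_i$.
\item With probability $\kappa$, draw a \emph{test constraint}. Sample a uniformly random feasible tuple $F=(j,m_1,\dots,m_k)$ over $T$, a random $u$, independent neighbors $w_1,\dots,w_k$ of $u$, and $(y_1,\dots,y_k)\sim Q_F^{\otimes L}$. Set $v_i=(w_i,m_i,y_i^{uw_i})$.
\end{itemize}
In both cases the constraint is $(j,v_1,\dots,v_k)$.

Let $\pi$ be the law of the variable in a random position. Within each class, $\pi$ is proportional to the class measure. The class weights $\pi(m)$ are at least $p/2$, and they are within total variation distance $\kappa$ of $\pi_\nu$. For now we measure solutions and norms using $\pi$, and we make $\pi$ uniform at the end.

\paragraph{Threshold rank.}
The quadratic form of $K_i$ on $L^2(\pi)$ is $f\mapsto\E\bigl[\E[f(v_i)\mid v_{<i}]^2\bigr]$. Suppose $f$ has mean zero on each class. By Jensen's inequality, the form can only grow if we also condition on the kind of constraint and on the tuple of types. Box constraints then contribute zero, so
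\[
\E\bigl[\E[f(v_i)\mid v_{<i}]^2\bigr]\le\kappa\,\E_{\rm test}[f(v_i)^2]\le\frac{2\kappa}{p}\|f\|_\pi^2\le\lambda^2\|f\|_\pi^2 .
\]
These $f$ form a subspace of codimension $r$. Hence $K_i$ has at most $r$ eigenvalues above $\lambda^2$.

\paragraph{Completeness.}
Let $\ell$ and $W'$ be as in the first case of Fact~\ref{fact:ug}. Assign $y_{\ell(w)}$ to the variable $(w,m,y)$ if $w\in W'$, and $\bot$ otherwise.

A box constraint is respected because a variable in the class of $m$ receives a value in $\Omega_m$. In a test constraint, either some $w_i\notin W'$, or the values are $(y_{1,\ell(u)},\dots,y_{k,\ell(u)})\in\supp(Q_F)$. So this is an $A$-solution, of size at least $(1-\zeta)(1-\xi)(|\nu|-\kappa)\ge\alpha-4\xi$.

\paragraph{Soundness.}
Suppose some $B$-solution has size greater than $\val(\nu)+3\xi$. Let $g_{w,m,b}(y)$ be the indicator that $(w,m,y)$ is assigned $b\in B$, and put
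\[
f_{u,m,b}(y)=\E_{w\sim u}\,g_{w,m,b}(y^{uw}).
\]
For each $u$, let $\rho_u(m)$ be any $b$ with $\E f_{u,m,b}\ge\beta$, or $\bot$ if there is none. If $\rho_u$ is a rounding of $\nu$, then
\[
\sum_{m\in T}\pi(m)\sum_{b\in B}\E f_{u,m,b}\le\val(\nu)+\kappa+|B|\beta\le\val(\nu)+2\xi .
\]
The left side is always at most $1$, and its average over $u$ is the size of the solution. So with probability at least $\xi$, the map $\rho_u$ is not a rounding.

Fix such a $u$. There is a feasible tuple $F=(j,m_1,\dots,m_k)$ whose labels $b_i=\rho_u(m_i)$ all lie in $B$ and satisfy $(b_1,\dots,b_k)\notin R_j'$. The solution violates no test constraint, so
\[
\E_{Q_F^{\otimes L}}\prod_i f_{u,m_i,b_i}(y_i)=0 .
\]
By Fact~\ref{fact:mossel}, one of these functions, say $f_{u,m,b}$, has a coordinate $\ell(u)$ of degree-$D$ influence greater than $\tau$. By convexity, at least a $\tau/2$ fraction of the neighbors $w$ of $u$ satisfy $\Inf^{\le D}_{\sigma_{uw}(\ell(u))}(g_{w,m,b})\ge\tau/2$.

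For each $w$, list the coordinates that have degree-$D$ influence at least $\tau/2$ on some $g_{w,m,b}$. There are at most $2r|B|D/\tau$ of them. Label $w$ by a random member of its list, or arbitrarily if the list is empty. The expected fraction of satisfied edges is at least $\xi\tau^2/(4r|B|D)>\zeta$. Therefore, in the second case of Fact~\ref{fact:ug}, every $B$-solution has size at most $\Theta(\alpha)+5\xi$.

\paragraph{Regularity and distinct variables.}
There is a constant $N$ such that every $N|W|\pi(v)$ is an integer. Replace $v$ by that many copies, and let each constraint choose its copies independently and uniformly. The instance becomes regular, and the nonzero eigenvalues of $K_i$ do not change. The optimal sizes do not change either, since all copies of a variable can take the label of any one labeled copy.

To make the variables in each constraint distinct, pass to $V\times[M]$ for a large constant $M$, and attach to each constraint a random sequence of $k$ distinct indices. An $A$-solution lifts with the same size. Given a $B$-solution, assign $v$ a label carried by at least $k$ of its copies, if there is one. This is a valid solution that loses at most $k|B|/M\le\xi$ in size.

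This step tensors $K_i$ with a matrix that has eigenvalue $1$ on constants and all other eigenvalues at most $k^2/(M-k)^2$. Since $\|K_i\|\le k$, no new eigenvalue exceeds $\lambda^2$ when $M$ is large. This proves Theorem~\ref{thm:hard}. \qed

\begin{remark}\label{rem:sym}
For symmetric relations, we can shuffle the positions of each constraint without affecting the proof. The output is then an undirected graph or hypergraph.

Suppose further that $k=2$ and that the two types in $\nu$ are independent, as in all our examples below. The box part of the quadratic form of $P$ is then a product of two linear functionals, so it vanishes on a hyperplane. The test part is at most $(2\kappa/p)\|f\|_\pi^2$. Thus the second eigenvalue of $P$ can be made arbitrarily small, and the hardness holds on $1$-sided expanders.
\end{remark}

\section{Proof of Theorem~\ref{thm:dich}: the dichotomy}

Suppose there is an obstruction, and let $\nu$ be the point mass on it. A rounding that gave some $m_i$ a label would show that $m_i$ is roundable. So $|\nu|=1$ and $\val(\nu)=0$. This model has at most $k$ types, so the proof of Theorem~\ref{thm:hard} works with $r=k$.

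Now suppose there is no obstruction. The feasible tuples form a compact set, since they are a projection of a compact set of couplings. The boxes also form a compact set, since supports can only shrink in a limit.

Let $m$ be roundable, with witness $b$. Since feasibility is a closed condition, $m$ has an open neighborhood $O$ with the following property: if $(b,\dots,b)\notin R_j'$, then no tuple $(j,m_1,\dots,m_k)$ with all $m_i\in O$ is feasible. Labeling the types in $O$ by $b$, and all others by $\bot$, is therefore a rounding of every model.

Every box with $|m_1|=\dots=|m_k|=1$ has a roundable coordinate. By compactness, there are finitely many such neighborhoods $O_1,\dots,O_N$ so that each of these boxes has a coordinate in their union. The boxes with no coordinate in the union form a compact set on which $\sum_i(1-|m_i|)$ is positive. Hence this sum is at least some $\eta>0$ there.

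In a model of mass at least $1-\eta/(2k)$, the sum has expectation at most $\eta/2$. So with probability at least $1/2$, a random box has a coordinate in the union. Some $O_t$ then has $\pi_\nu(O_t)\ge1/(2kN)$, which gives $\theta^*\ge1/(2kN)$. \qed

\section{Proof of Theorem~\ref{thm:ex}: sharp constants}

Write $e_a$ for the point mass at $a$, and $u_{ab}$ for the uniform distribution on $\{a,b\}$. For a box, let $\Delta=\sum_i(1-|m_i|)$. In a model of mass at least $1-\delta$, we have $\E\Delta\le k\delta$.

We will use one observation repeatedly. If $m_i(a_i)>1-1/k$ for all $i$, then every coupling gives the outcome $(a_1,\dots,a_k)$ positive probability. So when $A\subseteq B$ and $R_j\subseteq R_j'$, labeling $m$ by $a$ whenever $m(a)>1-1/k$ is a rounding. We call it the \emph{threshold rounding}.

\paragraph{(a) Hypergraph coloring.}
Let $c=2$. If all supports in a box are nonempty, then they have no common color, so one of them is $\{1\}$ and another is $\{2\}$. Each of these two types is labeled by the threshold rounding unless it contributes at least $1/k$ to $\Delta$. If some support is empty, then $\Delta\ge1$. In either case, at least $2-k\Delta$ coordinates are labeled. Hence $\Theta(1-\delta)\ge2/k-k\delta$.

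The tuple $(u_{ab},\dots,u_{ab})$ is feasible: choose at random between a nonconstant pattern and its complement. So no rounding labels $u_{ab}$, whatever the number of output colors. The box $(e_1,e_2,u_{12},\dots,u_{12})$ then gives $\Theta(1)\le2/k$. For $c\ge3$, the box $(u_{12},u_{23},u_{13},\dots,u_{13})$ is an obstruction.

\paragraph{(b) Vertex cover.}
Here $A=B=\{1\}$ and both relations are empty. A type is a number in $[0,1]$, and a tuple is a box exactly when one of its types is $0$. So every model has $\pi_\nu(0)\ge1/k$. If the threshold rounding labels a set of measure $f$, then
\[
|\nu|\le f+\Bigl(1-\frac1k-f\Bigr)\Bigl(1-\frac1k\Bigr)=\frac fk+\alpha_0,
\qquad\text{where }\alpha_0=\Bigl(1-\frac1k\Bigr)^2 .
\]
This gives $\Theta(\alpha)\ge k(\alpha-\alpha_0)$.

Conversely, mix the boxes $(0,1,\dots,1)$ and $(0,1-\frac1k,\dots,1-\frac1k)$ with weights $s$ and $1-s$. A constant tuple of a type at most $1-1/k$ is feasible, so only the type $1$ can be labeled. The value is thus at most $f=s(1-1/k)$, and the mass is $f/k+\alpha_0$. This proves the formula.

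The ratio $(1-\Theta(\alpha))/(1-\alpha)$ increases up to $\alpha_0$ and decreases afterwards. Its maximum is $1/(1-\alpha_0)=k^2/(2k-1)$. Every vertex cover of a regular hypergraph has size at least $1/k$, so the additive errors in Theorems~\ref{thm:alg} and~\ref{thm:hard} change the ratio by only $O_k(\eps)$.

\paragraph{(c) Homomorphisms.}
Color a type $m$ by the set $\supp(m)$ if this set is independent in $H$ and $|m|>1/2$. Two types with the same color do not form a feasible pair, so this is a rounding.

In a box with nonempty supports, the two supports are completely joined in $H$. If $\omega=2$, both are independent. If $\omega=3$, at least one is. So for $\omega\in\{2,3\}$, at least $4-\omega-2\Delta$ coordinates are labeled. This bound also holds when a support is empty. Hence $\Theta(1-\delta)\ge(4-\omega)/2-2\delta$.

If $ab$ is an edge of $H$, then no rounding labels $u_{ab}$. A triangle $abc$ gives the box $(u_{ab},e_c)$, so $\Theta(1)\le1/2$. A clique $abcd$ gives the obstruction $(u_{ab},u_{cd})$.

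\paragraph{(d) Satisfiability.}
In a box, some support is empty or consists only of the value that satisfies its literal. So the threshold rounding labels at least $1-k\Delta$ coordinates, and $\Theta(1-\delta)\ge1/k-k\delta$.

The constant tuple of $u_{01}$ is feasible for both the all-positive and the all-negative clause, so no rounding labels $u_{01}$. The box $(e_1,u_{01},\dots,u_{01})$ for the all-positive clause gives $\Theta(1)\le1/k$. \qed

\bigskip

For $k=3$, the algorithm in (a) needs only pairwise information. The \emph{shadow} of a hypergraph is the weighted graph obtained by choosing two distinct vertices from a random edge.

\begin{proposition}\label{prop:shadow}
Let $\lambda\in(0,1)$. Suppose a regular $3$-uniform hypergraph has a proper $2$-coloring on a $1-\delta$ fraction of its vertices, and the random walk on its shadow has at most $r$ eigenvalues larger than $\lambda$. Then one can properly $2$-color a $\frac23-O(\delta+\sqrt\lambda)$ fraction of the vertices in time $n^{O(r/\lambda^4)}$.
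\end{proposition}

\begin{proof}
Solve and condition the relaxation as in Theorem~\ref{thm:alg}. Applying Lemma~\ref{lem:local} to the shadow, the average of $C(u;v)$ over its edges is at most $2\lambda$. Encode the two colors as $\pm1$ and $\bot$ as $0$, and let $s_v=\pE[X_v]$. Color $v$ by the sign of $s_v$ if $|s_v|>2/3$. Such a vertex takes that color with probability greater than $2/3$, so the coloring is proper.

On an edge $\{u,v,w\}$, the quantity $1+X_uX_v+X_vX_w+X_wX_u$ is $0$ if no vertex is $\bot$, and it is at most $2$ otherwise. Also $|\Cov(X_u,X_v)|\le2\sqrt{C(u;v)}$. Averaging over edges gives
\[
\E\bigl[1+s_us_v+s_vs_w+s_ws_u\bigr]\le6\delta+6\sqrt{2\lambda}.
\]
The expression inside the expectation equals
\[
\tfrac12(1+s_u)(1+s_v)(1+s_w)+\tfrac12(1-s_u)(1-s_v)(1-s_w).
\]
It is nonnegative, and it is at least $1/54$ unless the edge has one vertex with $s>2/3$ and another with $s<-2/3$. By Markov's inequality, all but an $O(\delta+\sqrt\lambda)$ fraction of the edges contain two colored vertices. The claim follows from regularity.
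\end{proof}

The instances given by Theorem~\ref{thm:hard} and Remark~\ref{rem:sym} have shadows of bounded threshold rank, so the constant $2/3$ is optimal here as well.

\end{document}
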